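\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=3.5cm]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{enumitem}
\setenumerate{label=(\roman*),itemsep=3pt,topsep=3pt}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Universal Gabor frames near the critical density}
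\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $d\geq 1$ and $0<\eps<1$ we give an explicit separated subset of $\R^{2d}$, of density $1+\eps$, over which \emph{every} nonzero window in the Feichtinger algebra with exponential decay in time or in frequency generates a Gabor frame. A subset of density $1-\eps$ gives a Riesz sequence for all of these windows. The densities are optimal, and no periodic set is a frame set for all such windows. Decay on one half-space is enough, and the rate that our sets require is exactly the one given by Levinson's logarithmic integral. The proof shows that in the Heisenberg module of a critical lattice, every complete Gabor system becomes a frame after adding time-frequency shifts from a sparse set that does not depend on the window.
\end{abstract}

\maketitle

\section{Introduction}

A Gabor system is built from a window $\eta\in L^2(\R^d)$ and a discrete set $\Lambda\subseteq\R^{2d}$. It is the family $\G(\eta;\Lambda)=(\pi(\lambda)\eta)_{\lambda\in\Lambda}$, where $\pi(x,\omega)\eta(t)=e^{2\pi i\omega\cdot t}\eta(t-x)$. The system gives stable expansions of all square-integrable functions when it is a frame, that is, when there are $A,B>0$ with
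\[
A\|\xi\|_2^2\leq\sum_{\lambda\in\Lambda}|\langle\xi,\pi(\lambda)\eta\rangle|^2\leq B\|\xi\|_2^2
\]
for all $\xi\in L^2(\R^d)$. For windows in the Feichtinger algebra $S_0(\R^d)$, this forces the lower Beurling density of $\Lambda$ to be strictly larger than one \cite{AFK,GOR}.

When $\Lambda$ is a lattice $\Delta$, or a finite union of cosets of $\Delta$, the frame property has an algebraic meaning. Luef \cite{Lu} and Jakobsen and Luef \cite{JL} related it to Rieffel's Heisenberg module $\E_\Delta(\R^d)$ \cite{Ri}. Austad and Enstad \cite{AE} realized this module as a space of functions, and proved that its finite generating sets are precisely the multi-window Gabor frames with windows in that space. To decide whether given functions generate is another matter. In dimension one, density greater than one suffices for the Gaussian \cite{Ly,SW}, and the rectangular lattices that give frames are known for totally positive functions \cite{DGLST} and for the first Hermite function \cite{FP}. Each of these results depends on the special form of the window. In dimension two, even the Gaussian fails over some lattices of density greater than one \cite{GL}.

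If one is free to choose $\Lambda$, then any nonzero window in $S_0(\R^d)$ generates frames of density arbitrarily close to one. This follows from the theorem of Balan, Casazza and Landau \cite{BCL}; see \cite{BV} for more general windows. The set is obtained by thinning out a very redundant frame. It is not explicit, and it depends on the window.

This raises the question of whether one set of nearly critical density can serve a large class of windows at once. For exponential systems, such \emph{universal} sets were discovered by Olevskii and Ulanovskii \cite{OU08} and by Matei and Meyer \cite{MM08,MM10}. For Gabor systems the question was taken up by Semenov \cite{Se}, whose result is the closest to ours that we know in the literature. Given $\eps>0$ and $M$, he constructs a subset of $\R^2$ of density at most $1+\eps$ which gives a frame for the rational windows of degree $M$ that satisfy a certain nonvanishing condition.

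We construct universal sets in all dimensions, and ask nothing of the window in $S_0(\R^d)$ except decay. By a \emph{weight} we mean a nondecreasing function $w\colon[0,\infty)\to[0,\infty)$ with $w(r)/\log r\to\infty$. Let $\W_w$ be the set of nonzero $\eta\in S_0(\R^d)$ such that
\begin{equation}\label{eq:decay}
\int_{\{t_1>0\}}|f(t)|^2e^{2w(t_1)}\,dt<\infty
\end{equation}
for at least one of the four functions $f(t)=\eta(\pm t)$, $f(t)=\widehat\eta(\pm t)$. We call $w$ a \emph{Levinson weight} if
\begin{equation}\label{eq:levinson}
\int_1^\infty\frac{w(r)}{r^2}\,dr=\infty,
\end{equation}
and we call $\eta$ \emph{admissible} if it lies in $\W_w$ for some Levinson weight $w$. One may take $w(r)=cr$ or $w(r)=cr/\log(e+r)$ with any $c>0$. So a nonzero function in $S_0(\R^d)$ is admissible if it is compactly supported, or band-limited, or decays exponentially in time or in frequency. Our main result is the following.

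\begin{thmx}[cf.\ Theorems \ref{thm:universal} and \ref{thm:sharp}]\label{thm:intro1}
Let $d\geq1$ and $0<\eps<1$. The separated sets $\Gamma_\eps\subseteq\Lambda_\eps\subseteq\R^{2d}$ of Definition \ref{def:sets} have uniform densities $1-\eps$ and $1+\eps$, and satisfy the following.
\begin{enumerate}
\item For every admissible $\eta$, the system $\G(\eta;\Lambda_\eps)$ is a frame for $L^2(\R^d)$.
\item For every admissible $\eta$, the system $\G(\eta;\Gamma_\eps)$ is a Riesz sequence.
\item If a weight $w$ does not satisfy \eqref{eq:levinson}, then both conclusions fail for some $\eta\in\W_w$.
\end{enumerate}
\end{thmx}

Thus the same set works for all Gaussians, all Hermite functions, all continuous B-splines, and all rational functions in $S_0(\R)$ of whatever degree. Neither (i) nor (ii) can hold at density one, even for a single window. In other words, universality costs nothing in density. It does rule out periodic sets: every finite union of cosets of a lattice, however dense, fails for some finite sum of shifted Gaussians (Proposition \ref{prop:periodic}).

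The two sets are obtained from a lattice $\Gamma$ of density one, an irrational rotation of $\Z^{2d}$, by adding or deleting points along a sparse quasicrystal. Behind Theorem \ref{thm:intro1} is a statement that involves no decay condition.

\begin{thmx}[cf.\ Theorems \ref{thm:criterion}, \ref{thm:rotation} and \ref{thm:generators}]\label{thm:intro2}
Let $\eta\in S_0(\R^d)$ be nonzero.
\begin{enumerate}
\item The system $\G(\eta;\Gamma)$ is complete if and only if $\G(\eta;\Lambda_\eps)$ is a frame for every $\eps$, and if and only if $\G(\eta;\Gamma_\eps)$ is a Riesz sequence for every $\eps$.
\item Identify $\R^{2d}$ with $\C^d$. For almost every $\theta$, the system $\G(\eta;e^{i\theta}\Lambda_\eps)$ is a frame for every $\eps$.
\item For every $\eps$ there is a lattice $\Delta$, of covolume $s(\Delta)$, such that $\E_\Delta(\R^d)$ is generated by at most $(1+\eps)s(\Delta)$ time-frequency shifts of $\eta$.
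\end{enumerate}
\end{thmx}

Gr\"ochenig, Haimi and Romero \cite{GHR} proved completeness over rational lattices for certain analytic windows. They also showed that a lattice system which is not a frame cannot be made into one by adding a set of lower density zero. Part (i) of Theorem \ref{thm:intro2} shows that for complete systems over $\Gamma$, any positive density is enough.

The argument has three steps. First, the Zak transform of an element of $\E_\Gamma(\R^d)$ has continuous modulus, so a complete system fails to be a frame only near a compact null subset of a torus. Second, functions supported near such a set are controlled by their Fourier coefficients on an arbitrarily sparse quasicrystal; this is the theorem of Matei and Meyer. We can therefore afford infinitely many shifted copies of the window, each on its own quasicrystal, and finitely many of them cover the zeros. Placing different translations on disjoint parts of a lattice is a device that Olevskii and Ulanovskii used to build uniqueness sets \cite{OU17}. Third, because $\Gamma$ lies irrationally with respect to the time and frequency axes, a uniqueness theorem of Beurling shows that every admissible window is complete over $\Gamma$. This last step is false for $\Z^{2d}$.

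The result does not reach the whole Schwartz class. Theorem \ref{thm:sharp} shows that this cannot be achieved below density two by any set containing a symplectic lattice. We do not know what happens for other sets of density less than two.

Section \ref{sec:prelim} collects the background on Gabor systems, Heisenberg modules and the classical theorems that we use. Section \ref{sec:results} contains the construction and the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Gabor systems and density}

We identify $(x,\omega)\in\R^{2d}$ with $x+i\omega\in\C^d$, and write $\T=\R/\Z$. The symplectic form is $\sigma((x,\omega),(x',\omega'))=\omega\cdot x'-x\cdot\omega'$. The operator $\pi(z)\pi(z')$ is a unimodular multiple of $\pi(z+z')$, and
\[
\pi(z)\pi(z')=e^{2\pi i\sigma(z,z')}\pi(z')\pi(z).
\]
If a linear map $U$ preserves $\sigma$, there is a unitary operator $\mu(U)$ on $L^2(\R^d)$, called metaplectic, such that $\mu(U)\pi(z)\mu(U)^*$ is a unimodular multiple of $\pi(Uz)$ for all $z$ \cite[Chapter 4]{Fo}. Unitary $d\times d$ matrices preserve $\sigma$. The Fourier transform is a metaplectic operator for multiplication by $-i$.

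A set $\Lambda\subseteq\R^n$ is \emph{separated} if the distances between its points are bounded away from zero, and \emph{relatively separated} if it is a finite union of separated sets. Its Beurling densities are
\[
D^-(\Lambda)=\liminf_{R\to\infty}\inf_Q\frac{\#(\Lambda\cap Q)}{R^n},\qquad
D^+(\Lambda)=\limsup_{R\to\infty}\sup_Q\frac{\#(\Lambda\cap Q)}{R^n},
\]
where $Q$ runs over the translates of $[0,R]^n$. When they agree, their value is the \emph{uniform density}. A family $(\xi_j)$ in a Hilbert space is a \emph{Riesz sequence} if $\|\sum b_j\xi_j\|^2$ is comparable to $\sum|b_j|^2$ for finite sums.

The Feichtinger algebra $S_0(\R^d)$ consists of those $\eta\in L^2(\R^d)$ for which $z\mapsto\langle\eta,\pi(z)\eta\rangle$ is integrable. It contains the Schwartz class, and it is invariant under time-frequency shifts and metaplectic operators. For the first two parts of the next proposition see \cite[Chapter 12]{Gr}, and for the third see \cite{AFK,GOR}.

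\begin{proposition}\label{prop:S0}
Let $\eta\in S_0(\R^d)$ and $\Lambda\subseteq\R^{2d}$.
\begin{enumerate}
\item There is $C>0$ such that
\[
\sum_{k\in\Z^{2d}}\ \sup_{z\in k+[0,1]^{2d}}|\langle\xi,\pi(z)\eta\rangle|^2\leq C\|\xi\|_2^2
\]
for all $\xi\in L^2(\R^d)$. Hence, if $\Lambda$ is relatively separated, $\G(\eta;\Lambda)$ satisfies the upper frame and upper Riesz inequalities.
\item If $\xi\in S_0(\R^d)$ and $\Lambda$ is relatively separated, then $\sum_{\lambda\in\Lambda}|\langle\xi,\pi(\lambda)\eta\rangle|<\infty$.
\item If $\G(\eta;\Lambda)$ is a frame, then $\Lambda$ is relatively separated and $D^-(\Lambda)>1$. If it is a Riesz sequence, then $D^+(\Lambda)<1$.
\end{enumerate}
\end{proposition}

\subsection{Heisenberg modules and the Zak transform}

Let $\Delta\subseteq\R^{2d}$ be a lattice, and let $B_\Delta(\R^d)$ be the Banach space of those $\eta\in L^2(\R^d)$ for which
\[
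\|\eta\|_{B_\Delta}^2=\sup_{\|\xi\|_2=1}\sum_{z\in\Delta}|\langle\xi,\pi(z)\eta\rangle|^2
\]
is finite. The Heisenberg module $\E_\Delta(\R^d)$ is a module over the $C^*$-algebra generated by $\pi(\Delta)$. We use it only through the following description.

\begin{theorem}[Austad--Enstad \cite{AE}]\label{thm:AE}
The module $\E_\Delta(\R^d)$ is the closure of $S_0(\R^d)$ in $B_\Delta(\R^d)$. Elements $\eta_1,\dots,\eta_k$ generate it if and only if $(\pi(z)\eta_j)_{z\in\Delta,\,1\leq j\leq k}$ is a frame for $L^2(\R^d)$.
\end{theorem}

A \emph{symplectic lattice} is a lattice $\Gamma=U\Z^{2d}$ where $U$ preserves $\sigma$. For such a lattice, the torus $X=\R^{2d}/\Gamma$ has Lebesgue measure one, and its characters are the functions $e_\gamma(z)=e^{2\pi i\sigma(\gamma,z)}$ with $\gamma\in\Gamma$. We write $|K|$ for the measure of a set $K$, and $\widehat h(\gamma)=\int_Xh\,\overline{e_\gamma}$ for $h\in L^1(X)$.

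The classical Zak transform $Z_0\xi(x,\omega)=\sum_{k\in\Z^d}\xi(x-k)e^{2\pi ik\cdot\omega}$ is unitary from $L^2(\R^d)$ onto $L^2([0,1)^{2d})$, and $|Z_0\xi|$ is $\Z^{2d}$-periodic \cite[Chapter 8]{Gr}. Identify $X$ with $U[0,1)^{2d}$ and put $Z\xi=(Z_0\mu(U)^*\xi)\circ U^{-1}$. Then $Z\colon L^2(\R^d)\to L^2(X)$ is unitary, and the covariance relations of $Z_0$ become
\begin{equation}\label{eq:zak}
Z\pi(\gamma)\xi=c_\gamma e_\gamma Z\xi,\qquad |Z\pi(a)\xi|=|Z\xi(\,\cdot-a)|
\end{equation}
for $\gamma\in\Gamma$ and $a\in\R^{2d}$, with constants $c_\gamma$ of modulus one. In particular,
\begin{equation}\label{eq:coeff}
|\langle\xi,\pi(\gamma)\eta\rangle|=|(Z\xi\,\overline{Z\eta})^\wedge(\gamma)|,\qquad
\sum_{\gamma\in\Gamma}|\langle\xi,\pi(\gamma)\eta\rangle|^2=\int_X|Z\xi|^2|Z\eta|^2 .
\end{equation}
It follows that $\G(\eta;\Gamma)$ is complete if and only if $Z\eta\neq0$ almost everywhere, and that $\|\eta\|_{B_\Gamma}=\|Z\eta\|_\infty$.

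\begin{lemma}\label{lem:continuous}
If $\eta\in\E_\Gamma(\R^d)$, then $|Z\eta|$ has a continuous representative on $X$.
\end{lemma}

\begin{proof}
For $\eta\in S_0(\R^d)$, the Fourier series of $|Z\eta|^2$ converges absolutely by \eqref{eq:coeff} and Proposition \ref{prop:S0}(ii). In general, $|Z\eta|$ is a uniform limit of such functions by Theorem \ref{thm:AE}.
\end{proof}

For $\eta\in\E_\Gamma(\R^d)$ and $\delta\geq0$ we thus obtain compact sets
\[
K_\delta(\eta)=\{z\in X:|Z\eta(z)|\leq\delta\},
\]
and $|K_\delta(\eta)|$ decreases to $|K_0(\eta)|$ as $\delta\to0$.

\subsection{Results from classical harmonic analysis}

We need two density theorems for exponentials. Part (i) below is due to Kahane and Beurling \cite{Ka,Be}, and part (ii) to Landau \cite{La}; see also \cite{NO}.

\begin{theorem}\label{thm:density}
\leavevmode
\begin{enumerate}
\item If $I\subseteq\T$ is an arc and $M\subseteq\Z$ satisfies $D^+(M)<|I|$, then $(e^{2\pi ims})_{m\in M}$ is a Riesz sequence in $L^2(I)$.
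\item If $S\subseteq\R^n$ is bounded and measurable and $(e^{2\pi i\lambda\cdot z})_{\lambda\in\Lambda}$ is a Riesz sequence in $L^2(S)$, then $D^+(\Lambda)\leq|S|$.
\end{enumerate}
\end{theorem}

We also need the two sides of the logarithmic integral condition. Part (i) is Beurling's strengthening of Levinson's theorem \cite[Section VII.B]{Ko}. Part (ii) goes back to Ingham and to Paley and Wiener; see \cite[Chapter IV]{Ko}.

\begin{theorem}\label{thm:beurling}
\leavevmode
\begin{enumerate}
\item Let $\nu$ be a finite complex measure on $\R$ such that
\[
\int_0^\infty\frac{\log|\nu|([r,\infty))}{1+r^2}\,dr=-\infty .
\]
If $\widehat\nu$ vanishes on a set of positive measure, then $\nu=0$.
\item Let $W\colon[0,\infty)\to[0,\infty)$ be nondecreasing with $\int_1^\infty W(r)r^{-2}\,dr<\infty$. For every $s>0$ there is a nonzero continuous function $b$, supported in $[0,s]$, with $|\widehat b(\omega)|\leq e^{-W(|\omega|)}$ for all $\omega\in\R$.
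\end{enumerate}
\end{theorem}

\section{Results}\label{sec:results}

\subsection{Construction of the sets}

\begin{convention}\label{con:lattice}
Put $\tau=2^{1/(2d+1)}$, so that $1,\tau,\dots,\tau^{2d}$ are linearly independent over $\Q$. Fix a unitary $d\times d$ matrix $U$ whose first row is a positive multiple of
\[
(\tau+i\tau^{d+1},\ \tau^2+i\tau^{d+2},\ \dots,\ \tau^d+i\tau^{2d}).
\]
Unless we say otherwise, $\Gamma$ is the symplectic lattice $U\Z^{2d}$. Let $\beta=(\tau,\dots,\tau^{2d})\in\R^{2d}$ and $\alpha=U\beta$, and define the homomorphism
\[
\chi\colon\Gamma\to\T,\qquad\chi(\gamma)=\sigma(\gamma,\alpha)\bmod 1 .
\]
\end{convention}

These choices have three consequences. The first time coordinate of $U(m+in)$ is a positive multiple of $\sum_j(\tau^jm_j-\tau^{d+j}n_j)$, so the functional $\ell(x,\omega)=x_1$ is injective on $\Gamma$. Next, $\chi(\gamma)$ is irrational for every $\gamma\neq0$, so $\chi$ has dense range and $\alpha$ generates a dense subgroup of $X$. Finally, $i\Gamma=\Gamma$.

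\begin{definition}\label{def:sets}
Let $0<\eps<1$. For $j\geq1$ put
\[
E_j=\chi^{-1}\big([2^{-j}\eps,\,2^{1-j}\eps)\big),\qquad
a_j=U\big((\tfrac14,\dots,\tfrac14)+\tfrac12\{j\beta\}\big),
\]
where $\{\cdot\}$ is the fractional part, taken in each coordinate. Define
\[
\Lambda_\eps=\Gamma\cup\bigcup_{j\geq1}(E_j+a_j),\qquad
\Gamma_\eps=\Gamma\setminus\bigcup_{j\geq1}E_j .
\]
\end{definition}

The points $a_j$ are distinct, and they form a dense subset of the cube $U[\frac14,\frac34]^{2d}$. The sets $E_j$ are disjoint, so each point of $\Gamma$ receives at most one companion $\gamma+a_j$. Therefore distinct points of $\Lambda_\eps$ are at distance at least $\frac14$. The union of the $E_j$ is $\chi^{-1}((0,\eps))$, which has uniform density $\eps$ by Weyl's equidistribution theorem. So $\Lambda_\eps$ and $\Gamma_\eps$ have uniform densities $1+\eps$ and $1-\eps$.

\begin{example}
For $d=1$, the lattice $\Gamma$ is $\Z^2$ rotated by the angle $\arctan 2^{1/3}$. The image of $(m,n)$ receives a companion exactly when $0<\{2^{1/3}n-2^{2/3}m\}<\eps$.
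\end{example}

\subsection{From complete systems to frames}

Call a set $E\subseteq\Gamma$ \emph{sampling} for a compact set $K\subseteq X$ if there is $c>0$ such that
\[
\sum_{\gamma\in E}|\widehat h(\gamma)|^2\geq c\|h\|_2^2
\]
for all $h\in L^2(X)$ that vanish outside $K$. The following lemma is the theorem of Matei and Meyer \cite{MM08,MM10} in the form that we need. We include a proof along their lines.

\begin{lemma}\label{lem:MM}
If $I\subseteq\T$ is an arc and $K\subseteq X$ is compact with $|K|<|I|$, then $\chi^{-1}(I)$ is sampling for $K$.
\end{lemma}

\begin{proof}
Choose a closed arc $I'\subseteq I$ and $\rho>0$ such that the closed $\rho$-neighbourhood $K'$ of $K$ satisfies $|K'|<|I'|$. Translation by $\alpha$ is uniquely ergodic and $K'$ is compact, so
\begin{equation}\label{eq:equi}
\limsup_{L\to\infty}\ \sup_{z\in X}\frac1L\#\{0\leq m<L:z+m\alpha\in K'\}\leq|K'| .
\end{equation}
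Hence $M=\{m\in\Z:m\alpha\in K'\}$ satisfies $D^+(M)<|I'|$. Let $c$ be a lower Riesz bound for the corresponding exponentials in $L^2(I')$, as in Theorem \ref{thm:density}(i).

Let $h$ vanish outside $K$, and put
\[
P_N(z,s)=\sum_{m=0}^{N-1}h(z+m\alpha)e^{-2\pi ims}.
\]
Given $z$, choose $p\in\Z$ such that $p\alpha$ is within $\rho$ of $z$. Whenever $z+m\alpha\in K$, we have $m+p\in M$. Therefore
\[
\int_{I'}|P_N(z,s)|^2\,ds\geq c\sum_{m=0}^{N-1}|h(z+m\alpha)|^2 .
\]
Integrate over $z\in X$, divide by $N$, and apply Parseval's identity on the left. This gives
\[
\sum_{\gamma\in\Gamma}|\widehat h(\gamma)|^2\int_{I'}F_N(\chi(\gamma)-s)\,ds\geq c\|h\|_2^2,
\]
where $F_N(s)=N^{-1}|\sum_{m=0}^{N-1}e^{2\pi ims}|^2$ is the Fej\'er kernel. The integrals are at most one, and they tend to zero when $\chi(\gamma)\notin I'$. Letting $N\to\infty$ proves the lemma.
\end{proof}

The next proposition turns sampling sets into frames and Riesz sequences.

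\begin{proposition}\label{prop:repair}
Let $\eta\in\E_\Gamma(\R^d)$ and $\delta>0$.
\begin{enumerate}
\item Suppose that the functions $|Z\eta(\,\cdot-a_j)|$, $1\leq j\leq J$, have no common zero, and that $S_1,\dots,S_J\subseteq\Gamma$ are sampling for $K_\delta(\eta)$. Then $\eta$ generates a Gabor frame over $\Gamma\cup\bigcup_{j=1}^J(S_j+a_j)$.
\item If $S\subseteq\Gamma$ is sampling for $K_\delta(\eta)$, then $\G(\eta;\Gamma\setminus S)$ is a Riesz sequence.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $K=K_\delta(\eta)$.

(i) The union is disjoint. Define seminorms on $L^2(\R^d)$ by
\[
p(\xi)^2=\sum_{\gamma\in\Gamma}|\langle\xi,\pi(\gamma)\eta\rangle|^2,\qquad
q(\xi)^2=\sum_{j=1}^J\sum_{\gamma\in S_j}|\langle\xi,\pi(\gamma+a_j)\eta\rangle|^2 .
\]
By \eqref{eq:zak} and \eqref{eq:coeff}, both $p(\xi)$ and $q(\xi)$ are at most $b\|\xi\|_2$, where $b=J^{1/2}\|Z\eta\|_\infty$. This gives the upper frame bound.

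Write $\xi=\xi_1+\xi_2$ with $Z\xi_1=1_KZ\xi$. Since $|Z\eta|>\delta$ outside $K$, \eqref{eq:coeff} gives
\begin{equation}\label{eq:good}
\delta\|\xi_2\|_2\leq p(\xi).
\end{equation}
The functions $h_j=Z\xi_1\,\overline{Z\pi(a_j)\eta}$ belong to $L^2(X)$ and vanish outside $K$, and $|\widehat{h_j}(\gamma)|=|\langle\xi_1,\pi(\gamma+a_j)\eta\rangle|$. Let $c_1$ be the least of the sampling constants of $S_1,\dots,S_J$. Then
\[
q(\xi_1)^2\geq c_1\sum_{j=1}^J\|h_j\|_2^2
=c_1\int_X|Z\xi_1(z)|^2\sum_{j=1}^J|Z\eta(z-a_j)|^2\,dz .
\]
The last sum is continuous and has no zeros on the compact set $X$. Hence $q(\xi_1)\geq c_2\|\xi_1\|_2$ with $c_2>0$ independent of $\xi$. Using \eqref{eq:good}, we get
\[
c_2\|\xi_1\|_2\leq q(\xi)+q(\xi_2)\leq q(\xi)+b\delta^{-1}p(\xi).
\]
Together with \eqref{eq:good}, this is the lower frame bound.

(ii) Let $(b_\gamma)$ be a finitely supported sequence on $\Gamma\setminus S$, and put $h=\sum b_\gamma c_\gamma e_\gamma$. Then $\|h\|_2^2=\sum|b_\gamma|^2$, and $\|\sum b_\gamma\pi(\gamma)\eta\|_2=\|hZ\eta\|_2$ by \eqref{eq:zak}. The upper bound follows. Write $h=h_1+h_2$ with $h_1=1_Kh$. On $S$ we have $\widehat{h_1}=-\widehat{h_2}$, so $c\|h_1\|_2^2\leq\|h_2\|_2^2$, where $c$ is the sampling constant. Consequently
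\[
\|h\|_2^2\leq(1+c^{-1})\|h_2\|_2^2\leq(1+c^{-1})\delta^{-2}\|hZ\eta\|_2^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cover}
Let $\eta\in\E_\Gamma(\R^d)$ be such that $\G(\eta;\Gamma)$ is complete. Then there is $J$ such that the functions $|Z\eta(\,\cdot-a_j)|$, $1\leq j\leq J$, have no common zero.
\end{lemma}

\begin{proof}
Otherwise, by compactness, there is $z\in X$ with $z-a_j\in K_0(\eta)$ for all $j$. The set $K_0(\eta)$ is closed and the $a_j$ are dense in a cube, so $K_0(\eta)$ has positive measure. This contradicts completeness.
\end{proof}

For the converse direction we compare densities, by the method of Ramanathan and Steger \cite{RS}.

\begin{lemma}\label{lem:necessary}
Let $\Gamma$ be any symplectic lattice, let $\eta\in S_0(\R^d)$, and put $K=K_0(\eta)$.
\begin{enumerate}
\item If $\G(\eta;\Gamma\cup\Lambda')$ is a frame, then $D^-(\Lambda')\geq|K|$.
\item If $\Gamma'\subseteq\Gamma$ and $\G(\eta;\Gamma')$ is a Riesz sequence, then $D^+(\Gamma')\leq1-|K|$.
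\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $H$ be the space of those $\xi$ for which $Z\xi$ vanishes outside $K$, and let $\zeta=Z^{-1}1_K$. By \eqref{eq:zak} and \eqref{eq:coeff}, the vectors $\pi(\gamma)\zeta$ form a Parseval frame for $H$, each of them has squared norm $|K|$, and $H$ is orthogonal to $\G(\eta;\Gamma)$. So the projections onto $H$ of the vectors $\pi(\lambda)\eta$, $\lambda\in\Lambda'$, form a frame for $H$. Let $A$ be its lower bound and $(\widetilde\eta_\lambda)_{\lambda\in\Lambda'}$ its canonical dual frame in $H$, which has upper bound $A^{-1}$. Then
\[
\pi(\gamma)\zeta=\sum_{\lambda\in\Lambda'}\langle\pi(\gamma)\zeta,\pi(\lambda)\eta\rangle\,\widetilde\eta_\lambda .
\]
Let $Q$ be a cube, let $Q^r$ be its closed $r$-neighbourhood, and let $H_Q$ be the span of the $\widetilde\eta_\lambda$ with $\lambda\in Q^r$. For $\gamma\in\Gamma\cap Q$,
\[
\dist(\pi(\gamma)\zeta,H_Q)^2\leq
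A^{-1}\sup_{\gamma'\in\Gamma}\sum_{\lambda\in\Lambda',\ |\lambda-\gamma'|>r}|\langle\zeta,\pi(\lambda-\gamma')\eta\rangle|^2=:\kappa(r).
\]
By Proposition \ref{prop:S0}(i) and (iii), $\kappa(r)\to0$ as $r\to\infty$. If $P$ is the projection onto $H_Q$, then
\[
(|K|-\kappa(r))\,\#(\Gamma\cap Q)\leq\sum_{\gamma\in\Gamma}\|P\pi(\gamma)\zeta\|_2^2=\dim H_Q\leq\#(\Lambda'\cap Q^r).
\]
Let the side of $Q$ tend to infinity, and then let $r\to\infty$.

(ii) Let $A$ be a lower Riesz bound. A trigonometric polynomial $h$ with frequencies in $\Gamma'$ satisfies
\[
A\|h\|_2^2\leq\|hZ\eta\|_2^2\leq\|Z\eta\|_\infty^2\int_{X\setminus K}|h|^2 .
\]
Thus $(e_\gamma)_{\gamma\in\Gamma'}$ is a Riesz sequence in $L^2(X\setminus K)$, and Theorem \ref{thm:density}(ii) applies.
\end{proof}

\begin{theorem}\label{thm:criterion}
For $\eta\in S_0(\R^d)$, the following are equivalent.
\begin{enumerate}
\item $\G(\eta;\Gamma)$ is complete in $L^2(\R^d)$.
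\item $\G(\eta;\Lambda_\eps)$ is a frame for every $0<\eps<1$.
\item $\G(\eta;\Gamma_\eps)$ is a Riesz sequence for every $0<\eps<1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i), and fix $\eps$. Take $J$ from Lemma \ref{lem:cover}. Since $K_0(\eta)$ is a null set, there is $\delta>0$ with $|K_\delta(\eta)|<2^{-J}\eps$. By Lemma \ref{lem:MM}, the sets $E_1,\dots,E_J$ are sampling for $K_\delta(\eta)$. Proposition \ref{prop:repair}(i) shows that a subfamily of $\G(\eta;\Lambda_\eps)$ is a frame, and Proposition \ref{prop:S0}(i) gives the upper bound for the whole family. This proves (ii). Since $\Gamma_\eps\subseteq\Gamma\setminus E_1$, Proposition \ref{prop:repair}(ii) gives (iii).

Conversely, by Lemma \ref{lem:necessary}, each of (ii) and (iii) implies that $|K_0(\eta)|\leq\eps$ for every $\eps$. This is (i).
\end{proof}

\begin{remark}
The first paragraph of the proof uses $\eta\in S_0(\R^d)$ only for the upper frame bound. For any $\eta$ in the Heisenberg module $\E_\Gamma(\R^d)$ with $\G(\eta;\Gamma)$ complete, it shows that $\eta$ generates a frame over $\Gamma\cup\bigcup_{j\leq J}(E_j+a_j)$ for all large $J$, and a Riesz sequence over $\Gamma_\eps$.
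\end{remark}

\subsection{Universality}

A window supported in a small cube is not complete over $\Z^{2d}$, because its integer translates leave gaps. Over $\Gamma$, decay of the window forces completeness instead.

\begin{proposition}\label{prop:complete}
If $\eta$ is admissible, then $\G(\eta;\Gamma)$ is complete in $L^2(\R^d)$.
\end{proposition}

\begin{proof}
Since $i\Gamma=\Gamma$, completeness over $\Gamma$ is unchanged when the window is replaced by its Fourier transform. So we may assume that $f=\eta$ satisfies \eqref{eq:decay} for a Levinson weight $w$.

Choose $\phi\in C_c^\infty(\R^d)$ with $\langle\eta,\phi\rangle\neq0$, and a positive integer $R$ such that $\phi$ is supported in $\{|t_1|\leq R\}$. Put $h=Z\eta\,\overline{Z\phi}$. By \eqref{eq:coeff} and Proposition \ref{prop:S0}(ii), the Fourier series of $h$ converges absolutely, and $\widehat h(0)\neq0$. We work with the continuous representative of $h$. It suffices to show that $h\neq0$ almost everywhere.

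Recall that $\ell(x,\omega)=x_1$. If $\ell(\gamma)\geq j$, then $\pi(\gamma)\phi$ is supported in $\{t_1\geq j-R\}$. Hence, for integers $j>R$,
\begin{equation}\label{eq:tail}
\sum_{\ell(\gamma)\geq j}|\widehat h(\gamma)|^2
\leq\|\phi\|_{B_\Gamma}^2\int_{\{t_1\geq j-R\}}|\eta(t)|^2\,dt\leq Ce^{-2w(j-R)} .
\end{equation}

Let $v\in\R^{2d}$ be the vector with $\sigma(\,\cdot\,,v)=\ell$. Then $e_\gamma(z+uv)=e_\gamma(z)e^{2\pi iu\ell(\gamma)}$ for $u\in\R$. Since $\ell$ is injective on $\Gamma$, every line $z+\R v$ is dense in $X$. Fix a nonzero Schwartz function $\psi$ on $\R$ with $\widehat\psi$ supported in $[-1,0]$. For $z\in X$, put
\[
H_z(u)=h(z+uv)\psi(u).
\]
This function is not identically zero, because $h$ is continuous and nonzero, the line is dense, and the zeros of the entire function $\psi$ are isolated. Its Fourier transform
\[
\widehat{H_z}(s)=\sum_{\gamma\in\Gamma}\widehat h(\gamma)\,e_\gamma(z)\,\widehat\psi(s-\ell(\gamma))
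\]
belongs to $L^1(\R)$. For $s\geq j$, only the terms with $\ell(\gamma)\geq j$ contribute. By the Cauchy--Schwarz inequality, Parseval's identity on $X$ and \eqref{eq:tail},
\[
\int_X\int_j^{j+1}|\widehat{H_z}(s)|\,ds\,dz
\leq\|\psi\|_2\Big(\sum_{\ell(\gamma)\geq j}|\widehat h(\gamma)|^2\Big)^{1/2}\leq C'e^{-w(j-R)} .
\]
As $w$ is nondecreasing and $w(r)/\log r\to\infty$, it follows that
\[
\int_X\int_{R+1}^\infty|\widehat{H_z}(s)|\,e^{w(s-R-1)/2}\,ds\,dz\leq C'\sum_{j>R}e^{-w(j-R)/2}<\infty .
\]
So for almost every $z$ there is $C_z$ such that
\[
\int_r^\infty|\widehat{H_z}(s)|\,ds\leq C_ze^{-w(r-R-1)/2}\qquad(r\geq R+1).
\]
By \eqref{eq:levinson}, Theorem \ref{thm:beurling}(i) applies to the nonzero measure $\widehat{H_z}(s)\,ds$. Thus, for almost every $z$, we have $h(z+uv)\neq0$ for almost every $u$. By translation invariance and Fubini's theorem,
\[
|\{h=0\}|=\int_X\int_0^1 1_{\{h=0\}}(z+uv)\,du\,dz=0 .\qedhere
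\]
\end{proof}

We can now state the main theorem.

\begin{theorem}\label{thm:universal}
Let $d\geq1$ and $0<\eps<1$. For every admissible window $\eta$, the system $\G(\eta;\Lambda_\eps)$ is a frame for $L^2(\R^d)$, and the system $\G(\eta;\Gamma_\eps)$ is a Riesz sequence.
\end{theorem}

\begin{proof}
Combine Proposition \ref{prop:complete} with Theorem \ref{thm:criterion}.
\end{proof}

\begin{example}
Every nonzero function in the following list is admissible.
\begin{enumerate}
\item Finite sums of time-frequency shifts of functions $p(t)e^{\pi i\,t\cdot\Omega t}$, where $p$ is a polynomial and $\Omega$ is a symmetric matrix with positive definite imaginary part. This includes all Hermite functions.
\item Functions in $S_0(\R^d)$ that are compactly supported or band-limited, such as B-splines of order at least two and smooth bump functions.
\item Functions in $S_0(\R)$ that vanish on a half-line, or whose Fourier transform does. No further decay is needed on the other side.
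\item The hyperbolic secant, the two-sided exponential, and the other totally positive functions in $S_0(\R)$, since they decay exponentially.
\item Rational functions in $S_0(\R)$, since their Fourier transforms decay exponentially.
\end{enumerate}
The class treated in \cite{Se} also contains rational functions that decay like $1/t$. These lie outside $S_0(\R)$ and are not covered here.
\end{example}

\begin{remark}
The frame bounds depend on the window. By \cite[Section 3]{GOR}, the frame inequality extends to all modulation spaces $M^p(\R^d)$, $1\leq p\leq\infty$. In particular, the short-time Fourier transform of a nonzero element of $M^\infty(\R^d)$, taken with an admissible window, never vanishes on all of $\Lambda_\eps$.
\end{remark}

\subsection{Sharpness}

By Proposition \ref{prop:S0}(iii), Theorem \ref{thm:universal} has no analogue at density one. We show next that the sets cannot be periodic, and that the condition on the weight cannot be relaxed. The first statement uses the familiar obstruction coming from the adjoint lattice.

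\begin{proposition}\label{prop:periodic}
Let $\Lambda=\bigcup_{j=1}^k(z_j+\Delta)$, where $\Delta$ is a lattice, and let $\phi\in S_0(\R^d)$ be nonzero. Then there is a nonzero finite linear combination $\eta$ of time-frequency shifts of $\phi$ such that $\G(\eta;\Lambda)$ is not a frame.
\end{proposition}

\begin{proof}
Choose $y\neq0$ with $\sigma(y,\Delta)\subseteq\Z$, and put $V=\pi(y)$. The unitary $V$ has no eigenvalues, since $\langle V^m\xi,\xi\rangle\to0$ for all $\xi$. Its spectrum is the whole circle, since it is conjugate to each of its unimodular multiples. Put $\vartheta_j=e^{2\pi i\sigma(y,z_j)}$ and
\[
\eta=\prod_{j=1}^k(1-\vartheta_jV)\phi\neq0,\qquad\eta_j=\prod_{l\neq j}(1-\vartheta_lV)\phi .
\]
For $\lambda\in z_j+\Delta$ we have $V\pi(\lambda)=\vartheta_j\pi(\lambda)V$, and so $\pi(\lambda)\eta=(1-V)\pi(\lambda)\eta_j$. By Proposition \ref{prop:S0}(i),
\[
\sum_{\lambda\in\Lambda}|\langle\xi,\pi(\lambda)\eta\rangle|^2\leq C\|(1-V^*)\xi\|_2^2 .
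\]
The operator $1-V^*$ is not bounded below, so there is no lower frame bound.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $w$ be a weight with $\int_1^\infty w(r)r^{-2}\,dr<\infty$, let $\Gamma$ be any symplectic lattice, and let $0<s<1$. There is a Schwartz function $\eta\in\W_w$, with $|\eta(t)|+|\widehat\eta(t)|\leq Ce^{-2w(|t|)}$, such that:
\begin{enumerate}
\item $\G(\eta;\Lambda)$ is not a frame for any $\Lambda\supseteq\Gamma$ with $D^-(\Lambda)<2-s$;
\item $\G(\eta;\Gamma')$ is not a Riesz sequence for any $\Gamma'\subseteq\Gamma$ with $D^+(\Gamma')>s$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a nonzero $\gamma=(x,\omega)\in\Gamma$, and put $V=\overline{c_\gamma}\,\pi(\gamma)$, so that $ZV\xi=e_\gamma Z\xi$. Apply Theorem \ref{thm:beurling}(ii) with $W(r)=2w(2|\gamma|r)+\sqrt r$. We obtain a nonzero continuous function $b$ on $\T$, supported in an arc of length $s$, with $|\widehat b(m)|\leq e^{-W(|m|)}$ for $m\in\Z$. Let $\phi(t)=e^{-\pi|t|^2}$, and define the Schwartz function
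\[
\eta=\sum_{m\in\Z}\widehat b(m)V^m\phi .
\]
Then $Z\eta(z)=b(\sigma(\gamma,z))Z\phi(z)$. Finitely many translates of $b$ have no common zero, so after translating $b$ we may assume that $\eta\neq0$. Moreover $|K_0(\eta)|\geq1-s$. Statements (i) and (ii) now follow from Lemma \ref{lem:necessary}, because $D^-(\Lambda\setminus\Gamma)=D^-(\Lambda)-1$ when $\Lambda\supseteq\Gamma$.

It remains to check the decay. Since $w(r)/r\leq\int_r^\infty w(u)u^{-2}\,du$, the function $\phi(t)e^{2w(2|t|)}$ is bounded. By monotonicity, $w(|t|)\leq w(2|\gamma||m|)+w(2|t-mx|)$. Hence
\[
e^{2w(|t|)}|\eta(t)|\leq\sum_{m\in\Z}e^{-\sqrt{|m|}}\,\phi(t-mx)\,e^{2w(2|t-mx|)}\leq C .
\]
The same estimate, with $\omega$ in place of $x$, holds for $\widehat\eta$. Since $e^{-2w(|t|)}$ is integrable, $\eta\in\W_w$.
\end{proof}

Part (iii) of Theorem \ref{thm:intro1} follows on taking $s<1-\eps$ and the lattice of Convention \ref{con:lattice}.

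\subsection{Arbitrary windows and generators of Heisenberg modules}

We return to the lattice of Convention \ref{con:lattice}. The decay condition can be dropped entirely if one angle is allowed to depend on the window.

\begin{theorem}\label{thm:rotation}
Let $\eta\in S_0(\R^d)$ be nonzero. For almost every $\theta\in[0,2\pi]$, the system $\G(\eta;e^{i\theta}\Gamma)$ is complete. For each such $\theta$ and every $0<\eps<1$, the system $\G(\eta;e^{i\theta}\Lambda_\eps)$ is a frame and $\G(\eta;e^{i\theta}\Gamma_\eps)$ is a Riesz sequence.
\end{theorem}

\begin{proof}
Write $\eta=\sum_{m\geq0}\eta_m$, where $\eta_m$ lies in the span of the Hermite functions of total degree $m$. The operator $R_\theta$ that multiplies this span by $e^{im\theta}$ is a metaplectic operator for multiplication by $e^{i\theta}$ \cite[Chapter 4]{Fo}. In $L^2([0,2\pi]\times X)$ we have
\[
ZR_\theta\eta(z)=\sum_{m\geq0}e^{im\theta}Z\eta_m(z).
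\]
Some $\eta_m$ is nonzero and hence admissible, so $Z\eta_m\neq0$ almost everywhere by Proposition \ref{prop:complete}. Thus, for almost every $z$, the right-hand side is a nonzero function of $\theta$ in the Hardy space $H^2$. By the theorem of F.\ and M.\ Riesz, it is nonzero for almost every $\theta$. Fubini's theorem shows that $\G(R_\theta\eta;\Gamma)$ is complete for almost every $\theta$.

For any set $\Lambda$, the unitary $R_{-\theta}$ carries $\G(\eta;e^{i\theta}\Lambda)$ to $\G(R_{-\theta}\eta;\Lambda)$, up to unimodular factors. Since $R_{-\theta}\eta\in S_0(\R^d)$, the remaining statements follow from Theorem \ref{thm:criterion}.
\end{proof}

To pass to Heisenberg modules we need a periodic counterpart of Lemma \ref{lem:MM}. Here the set does depend on $K$.

\begin{lemma}\label{lem:periodic}
Let $K\subseteq X$ be compact with $|K|<\kappa<1$. There is a subgroup $\Delta\subseteq\Gamma$ of finite index $q$, and a union $S$ of at most $\kappa q$ cosets of $\Delta$, such that $S$ is sampling for $K$.
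\end{lemma}

\begin{proof}
Choose $\rho>0$ such that the closed $\rho$-neighbourhood $K'$ of $K$ has measure less than $\kappa$. By \eqref{eq:equi}, there is $L$ such that for every $z$, at most $\kappa L$ of the indices $0\leq m<L$ satisfy $z+m\alpha\in K'$. Let $\alpha'\in X$ be a point of finite order $q$ within $\rho/L$ of $\alpha$. Then at most $\kappa L$ of these indices satisfy $z+m\alpha'\in K$. Averaging over $z$ in a coset of the group generated by $\alpha'$, we see that each such coset meets $K$ in at most $r=\lfloor\kappa q\rfloor$ points.

The homomorphism $\chi'(\gamma)=\sigma(\gamma,\alpha')\bmod1$ maps $\Gamma$ onto $q^{-1}\Z/\Z$. Let $\Delta$ be its kernel, and let $S$ be the preimage of $\{l/q:0\leq l<r\}$. For $h\in L^2(X)$, Parseval's identity gives
\[
\sum_{\gamma\in S}|\widehat h(\gamma)|^2=\int_X\sum_{l=0}^{r-1}\Big|\frac1q\sum_{m=0}^{q-1}e^{-2\pi ilm/q}h(z+m\alpha')\Big|^2dz .
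\]
If $h$ vanishes outside $K$, then for each $z$ at most $r$ of the numbers $h(z+m\alpha')$ are nonzero. Any $r$ columns of the matrix $(e^{-2\pi ilm/q})_{0\leq l<r,\,0\leq m<q}$ form an invertible Vandermonde matrix, and there are finitely many choices of columns. So the integrand is at least $c\sum_m|h(z+m\alpha')|^2$, with $c>0$ independent of $h$ and $z$.
\end{proof}

By Theorem \ref{thm:AE} and Proposition \ref{prop:S0}(iii), more than $s(\Delta)$ time-frequency shifts of a function in $S_0(\R^d)$ are needed to generate $\E_\Delta(\R^d)$. Our last result says that, for suitable lattices, every nonzero function comes arbitrarily close to this bound in relative terms.

\begin{theorem}\label{thm:generators}
Let $\eta\in S_0(\R^d)$ be nonzero and let $0<\eps<1$. There are a lattice $\Delta\subseteq\R^{2d}$ and points $z_1,\dots,z_k$, with $k\leq(1+\eps)s(\Delta)$, such that $\pi(z_1)\eta,\dots,\pi(z_k)\eta$ generate $\E_\Delta(\R^d)$. If $\eta$ is admissible, $\Delta$ can be taken to be a sublattice of $\Gamma$.
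\end{theorem}

\begin{proof}
By Theorem \ref{thm:AE}, we must find a union of at most $(1+\eps)s(\Delta)$ cosets of a lattice $\Delta$ over which $\eta$ generates a frame. The existence of such a set is unaffected by applying $R_\theta$ to $\eta$. So by Theorem \ref{thm:rotation} we may assume that $\G(\eta;\Gamma)$ is complete. For admissible $\eta$ no rotation is needed, by Proposition \ref{prop:complete}.

Take $J$ from Lemma \ref{lem:cover}, and $\delta>0$ with $|K_\delta(\eta)|<\eps/J$. Lemma \ref{lem:periodic}, with $\kappa=\eps/J$, gives a sublattice $\Delta$ of index $q=s(\Delta)$ and a union $S$ of at most $\eps q/J$ of its cosets that is sampling for $K_\delta(\eta)$. By Proposition \ref{prop:repair}(i), $\eta$ generates a frame over $\Gamma\cup\bigcup_{j=1}^J(S+a_j)$. This set consists of at most $q+\eps q$ cosets of $\Delta$.
\end{proof}

\end{document}
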